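# Mach's principle beyond perturbation theory: instantaneous determination of local inertial frames in closed universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed universes with a perfect fluid and a cosmological constant are studied on slices of constant mean curvature, without a background metric and without symmetry. The data are the conformal geometry of a slice, the Hubble parameter, their rates of change, and the rest masses, entropies and velocities of the matter. We prove that the full Einstein equations admit at most one solution with these data within an explicit class, defined by bounds on the shear of the slice and by fluid speeds up to a quarter of the speed of light. The density contrast, conformal geometry and topology are arbitrary. Once the accelerations of the matter are also given, those of the local inertial frames and their rotations are fixed instantaneously. Solutions exist near every conformally rigid motion and continue until a bound is reached. The constant in the principal bound is optimal: just beyond it, two spherical dust universes share the same data while their inertial frames rotate differently. In every solution the dragging is a normalized, exponentially screened average of the matter velocities, plus a gravitational-wave term.

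## I. INTRODUCTION

A closed universe has no infinity at which a standard of rest could be imposed. If its inertial frames are fixed at all, they must be fixed by its contents. This expectation of Einstein's has been confirmed in detail for universes infinitesimally close to a Friedmann–Robertson–Walker (FRW) model. Here we examine it in the exact theory.

### A. Mach's principle

Bondi [1] asked that local inertial frames be determined by weighted averages of the motions in the universe. Bičák, Katz and Lynden-Bell [2], hereafter BKL, realized this for general linear perturbations of FRW universes. In their "Mach 1" gauge the slices have constant mean curvature, and the metric components that accelerate and rotate inertial frames obey elliptic equations.

BKL distinguish two problems in a closed universe. When the *momenta* of the matter are prescribed, the frames are determined up to the symmetries of space. When its *velocities* are prescribed, with the density and pressure, the frames are determined uniquely. They leave the nonlinear theory open.

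Schmid [3] found the normalized Yukawa weights for rotational dragging in all linearly perturbed FRW models. Eingorn [4] obtained screened weak-field potentials for large density contrasts. Dragging by gravitational waves has been computed at second order in asymptotically flat space; see the review [5]. All these results are perturbative in the metric.

### B. The initial-value problem

With momenta as data, the exact problem is solved by the conformal method [6,7]. This underlies the Machian interpretations of Isenberg [8] and of Barbour and Ó Murchadha [9], whose "velocity" is the transverse-traceless extrinsic curvature. However, momenta are measured against the inertial frames that one hopes to determine, as Schmid has stressed [3].

True velocities lead to thin-sandwich problems. In the original one the whole 3-metric and its rate of change are given. There is then a conditional uniqueness theorem [10], and there are local existence theorems [11]. If only the conformal metric is given and the lapse must preserve the slicing, as in the Mach 1 gauge, one obtains the *extended conformal thin-sandwich* (XCTS) system [12]. Its five equations do not decouple even at constant mean curvature.

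Pfeiffer and York [13] found numerically two asymptotically flat XCTS solutions with the same data. The failure of the maximum principle was analyzed in [14]. Walsh [15] gave a local analysis, and observed that the action of the system is not convex. We know of no earlier nonperturbative uniqueness theorem for this system.

### C. The goal

We shall prove the velocity theorem of BKL in the exact theory and locate where it fails. The result holds under three explicit pointwise inequalities, (4.1)–(4.3). It is also a uniqueness theorem for the XCTS system on closed manifolds, with or without matter.

### D. The outline

Section II expresses the acceleration and rotation of inertial frames through the metric. Section III gives the field equations and the data. Uniqueness is proved in Section IV, using a fluid inequality derived in the Appendix. Section V treats existence, the counterexample and the weighted averages.

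## II. THE ACCELERATION AND ROTATION OF LOCAL INERTIAL FRAMES

### A. Cosmological observers

Let $\Sigma$ be a closed connected 3-manifold. We write

$$ds^2=N^2dt^2-\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad N>0. \tag{2.1}$$

The symbols $\nabla$, $\Delta$, $R$ and $d\Omega$ denote the connection, Laplacian, scalar curvature and volume element of $\gamma$. A dot denotes $\partial_t$.

As in BKL, cosmological observers keep $x^i$ fixed, which requires $F^2\equiv N^2-|\beta|^2>0$. Their 4-velocity has covariant components $\tau_0=F$ and $\tau_k=-\beta_k/F$. Their acceleration and vorticity are therefore

$$\alpha_k=F^{-1}(\dot\tau_k-F_{,k}),\qquad \omega_{kl}=\tau_{[k,l]}-\alpha_{[k}\tau_{l]}. \tag{2.2}$$

Relative to these observers, a local inertial frame has acceleration $-\alpha$ and mean rotation $-\omega$.

The extrinsic curvature of a slice has trace $K=-3H$ and trace-free part

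$$A^i{}_j=\frac{(L\beta)^i{}_j-u^i{}_j}{2N},\qquad (L\beta)_{ij}=2\nabla_{(i}\beta_{j)}-\tfrac23\gamma_{ij}\nabla_k\beta^k, \tag{2.3}$$

where $u^i{}_j$ is the trace-free part of $\gamma^{ik}\dot\gamma_{kj}$. With mixed indices, $L\beta$ depends on $\gamma$ only through its conformal class $[\gamma]$, and $u$ is the rate of change of that class. The solutions of $L\beta=0$ are the conformal Killing vectors. On a connected manifold, such a vector vanishes identically if it vanishes on an open set.

### B. Sources and their description in the cosmological frame

The fluid has rest-mass density $n$, specific entropy $\sigma$, energy density $\rho(n,\sigma)$ and pressure $p=n\,\partial_n\rho-\rho$. For $n>0$ we assume that $\rho$ is smooth and positive, and that

$$0\le p\le n\,\partial_np\le\rho+p. \tag{2.4}$$

Thus the adiabatic index is at least one and sound is not superluminal. Dust, radiation and all laws $p=w\rho$ with $0\le w\le1$ are included.

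By (2.4), $\rho/n$, $p/n$ and $\rho-p$ are nondecreasing in $n$. Hence $\rho$ and $p$ tend to zero with $n$, and $p\le\rho$. Where $n=0$, all matter terms are set to zero.

The velocity of the fluid in the cosmological frame is $V^i=dx^i/dt$. Observers normal to the slice measure

$$v^i=(V^i+\beta^i)/N,\qquad W=(1-|v|^2)^{-1/2}. \tag{2.5}$$

For them the energy density, momentum density and trace of the stress are

$$E=(\rho+p)W^2-p,\quad j=(\rho+p)W^2v,\quad S=(\rho+p)W^2|v|^2+3p. \tag{2.6}$$

The conserved rest mass in a cell is $dm=nW\,d\Omega$.

## III. FIELD EQUATIONS

### A. The constraints and the slicing condition

We require $K=K(t)$, the exact form of the Mach 1 slicing. Put $\kappa=8\pi G$ and $\lambda=6H^2-2\Lambda$. The constraints and the evolution equation for $K$ read [16]

$$R=|A|^2+2\kappa E-\lambda, \tag{3.1}$$

$$\nabla_jA^j{}_i=\kappa j_i, \tag{3.2}$$

$$-\Delta N+UN=\dot K,\qquad U=|A|^2+\tfrac12\lambda+\tfrac12\kappa(E+S). \tag{3.3}$$

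We assume $\lambda>0$, as BKL do for realistic models below their Eq. (4.54). Then $U\ge\lambda/2$, and the maximum principle gives $\dot K>0$ and

$$\dot K/\max U\le N\le2\dot K/\lambda. \tag{3.4}$$

### B. Machian data

On one slice we prescribe

$$[\gamma],\ dm,\ \sigma,\ K;\qquad u,\ V,\ \dot K. \tag{3.5}$$

The unknowns are the local scale of $\gamma$, the lapse $N$ and the shift $\beta$, all of class $C^2$. The fields $A$, $v$ and $n$ are expressed through them by (2.3), (2.5) and $dm=nW\,d\Omega$.

We impose no spatial gauge condition, so any nonlinear completion of the one in BKL is covered. Setting the coordinates in motion with an arbitrary vector field $X$ replaces $(\beta,V,u)$ by $(\beta+X,V-X,u+LX)$. Only $u+LV$, the rate at which the shape of space changes along the flow, has invariant meaning.

We prescribe $dm$, following Isenberg and Maxwell [7], where BKL prescribe $\delta\rho$. In their linear theory the two choices are related by the energy constraint, up to the conformal motions of the sphere. In the exact theory $\rho$ is not free. For the round conformal class with $u=V=0$, giving $\rho$ amounts to giving $R$, which is subject to the Kazdan–Warner obstructions [17]. With $dm$ as datum no integral conditions are needed.

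## IV. THE DETERMINATION OF LOCAL INERTIAL FRAMES

### A. Moderate solutions

We call a solution of (3.1)–(3.3) *moderate* if, everywhere on $\Sigma$,

$$N(4|A|^2+\lambda)\le3\dot K, \tag{4.1}$$

$$|A|^2\le\tfrac23\lambda+\kappa\rho, \tag{4.2}$$

$$|v|\le\tfrac14\quad\text{wherever }n>0. \tag{4.3}$$

The quantity $\dot K/N$ in (4.1) is the rate of change of $K$ in the proper time of the normal observers. By (3.4), both (4.1) and (4.2) follow from the single bound

$$|A|^2\le\lambda/8=\tfrac14(3H^2-\Lambda). \tag{4.4}$$

We now prove that *two moderate solutions with the same data (3.5) have the same $\gamma$, $A$, $N$ and state of the fluid. If any matter is present, they also have the same shift. In vacuum their shifts differ by a conformal Killing vector.*

Label the solutions 1 and 2, and put

$$\gamma_2=e^{2\theta}\gamma_1,\qquad c=\cosh\theta,\qquad s=\sinh\theta.$$

Then $d\Omega_2=e^{3\theta}d\Omega_1$, $n_2W_2=e^{-3\theta}n_1W_1$, and

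$$e^{2\theta}R_2-R_1=-4\Delta_1\theta-2|\nabla\theta|_1^2. \tag{4.5}$$

Scalar products between the two solutions are formed from components in a $\gamma_1$-orthonormal frame $e_a$ and the corresponding $\gamma_2$-orthonormal frame $e^{-\theta}e_a$. The exchange $1\leftrightarrow2$ includes $\theta\to-\theta$.

### B. A bound on the ratio of scales

We first show that

$$\tfrac13\le e^{2\theta}\le3,\qquad\text{that is,}\qquad|\tanh\theta|\le\tfrac12. \tag{4.6}$$

At a maximum of $\theta$, Eq. (4.5) gives $e^{2\theta}R_2\ge R_1$. Suppose that $e^{2\theta}>3$ there.

We have $n_2\le e^{-3\theta}W_1n_1$, and $e^{-3\theta}W_1<1$ by (4.3). Since $\rho/n$ is nondecreasing,

$$\rho_2\le e^{-3\theta}W_1\rho_1\le e^{-3\theta}E_1.$$

From $p\le\rho$ and $W^2|v|^2\le1/15$ we also get $E_2\le\frac{17}{15}\rho_2$. Equations (3.1) and (4.2) now yield

$$e^{2\theta}R_2\le e^{2\theta}\left(-\tfrac13\lambda+\tfrac{49}{15}\kappa\rho_2\right)<-\lambda+\frac{49}{15\sqrt3}\,\kappa E_1\le-\lambda+2\kappa E_1\le R_1.$$

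This is a contradiction. Exchanging the solutions gives the lower bound. Notice that the argument does not require the two solutions to share $u$ or $V$.

### C. An integral identity

We pair the momentum constraints with the difference of the shifts, as in [2,10]. The new step is to combine the result with the scalar equations, using the weight $N\cosh\theta$.

Let $b=\beta_1-\beta_2$. Because $u$ and $V$ are common to both solutions,

$$Lb=2(N_1A_1-N_2A_2),\qquad b^i=N_1v_1^i-N_2v_2^i,$$

the second relation holding in the matter. For each solution, (3.2) gives $\int Lb\cdot A\,d\Omega=-2\kappa\int j_ib^i\,d\Omega$. We subtract the two equations and collect the terms in $N_1$ and in $N_2$:

$$\int N_1\Big[A_1\cdot(A_1-e^{3\theta}A_2)+\kappa\,v_1\cdot(j_1-e^{4\theta}j_2)\Big]d\Omega_1+(1\leftrightarrow2)=0. \tag{4.7}$$

Next multiply (4.5) by $N_1c$ and use $\Delta_1s=c\,\Delta_1\theta+s|\nabla\theta|_1^2$. Two integrations by parts and (3.3) give

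$$\int\Big[N_1c\,(e^{2\theta}R_2-R_1)+4s(U_1N_1-\dot K)+2N_1(c-2s)|\nabla\theta|_1^2\Big]d\Omega_1=0. \tag{4.8}$$

Add (4.8), its image under $1\leftrightarrow2$, and twice (4.7). Eliminating $R_1$ and $R_2$ by (3.1) and completing the square in $A_2$, we find $\int I_{12}\,d\Omega_1+\int I_{21}\,d\Omega_2=0$, where

$$I_{12}=N_1\Big[2(c-2s)|\nabla\theta|_1^2+ce^{2\theta}\big|A_2-c^{-1}e^{\theta}A_1\big|^2+2\kappa M_{12}-P|A_1|^2-\lambda Q\Big]-4s\dot K.$$

Here

$$M_{12}=c(e^{2\theta}E_2-E_1)+s(E_1+S_1)+v_1\cdot(j_1-e^{4\theta}j_2), \tag{4.9}$$

$$Q=c(e^{2\theta}-1)-2s=2e^\theta s^2,\qquad P=\frac{e^{4\theta}}c+c-2-4s=4Q+\frac{(c-1)^2}c. \tag{4.10}$$

The last equality follows from $e^{4\theta}-1=4cs\,e^{2\theta}$. Both $P$ and $Q$ are nonnegative.

Using (4.10) to eliminate $Q$, we write $I_{12}=J_{12}-\dot K\,T(\theta)$, with

$$\begin{aligned}J_{12}={}&N_1\Big[2(c-2s)|\nabla\theta|_1^2+ce^{2\theta}\big|A_2-c^{-1}e^\theta A_1\big|^2+2\kappa M_{12}+\frac{\lambda(c-1)^2}{4c}\Big]\\&+\frac P4\Big[3\dot K-N_1(4|A_1|^2+\lambda)\Big],\end{aligned} \tag{4.11}$$

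$$T(\theta)=4s+\tfrac34P=4s+6e^\theta s^2+\frac{3(c-1)^2}{4c}.$$

The terms in $T$ appear in the combination $T(\theta)+e^{3\theta}T(-\theta)$. With $Z=e^\theta(1+e^\theta)$, one has

$$1+e^{3\theta}=Z(2c-1),\qquad s(e^{3\theta}-1)=Z(c-1)(2c+1).$$

Consequently

$$\begin{aligned}T(\theta)+e^{3\theta}T(-\theta)&=Z(c-1)\Big[-4(2c+1)+6(c+1)+\frac{3(2c-1)(c-1)}{4c}\Big]\\&=-\frac{Z(2c+3)(c-1)^2}{4c}.\end{aligned}$$

Any two solutions with the same data therefore satisfy

$$\int J_{12}\,d\Omega_1+\int J_{21}\,d\Omega_2+\dot K\int\frac{Z(2c+3)(c-1)^2}{4c}\,d\Omega_1=0. \tag{4.12}$$

### D. Uniqueness

For moderate solutions every term in (4.12) is nonnegative:

- The coefficients $c\mp2s$ of the gradient terms are nonnegative by (4.6).
- The second line of (4.11) is nonnegative by (4.1).
- The Appendix shows that (4.3) and (4.6) imply $M_{12}\ge0$ and $M_{21}\ge0$.

All terms must thus vanish. The last integral gives $\theta\equiv0$, and the squares then give $A_1=A_2$.

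Put $\chi=(\rho+p)W^2$. With $\theta=0$, Eq. (4.9) implies

$$M_{12}+M_{21}=(v_1-v_2)\cdot(j_1-j_2)\ge\tfrac12(\chi_1+\chi_2)|v_1-v_2|^2. \tag{4.13}$$

The inequality holds because the difference of its two sides is $\frac12(\chi_1-\chi_2)(|v_1|^2-|v_2|^2)$, and $\chi$ is nondecreasing in $|v|$ at fixed $nW$ (see the Appendix). Hence $v_1=v_2$ in the matter, and $n_1=n_2$.

It follows that $U_1=U_2$, so (3.3) gives $N_1=N_2$. Finally $Lb=0$ everywhere, and $b=0$ on the open set where $n>0$. If that set is nonempty, $b\equiv0$. This completes the proof.

### E. Accelerations and rotations

Formulas (2.2) also contain $\dot N$ and $\dot\beta$. Consider a smooth Einstein–fluid spacetime with $n>0$, whose slices are labeled by a prescribed function $K(t)$. As in BKL, let the accelerations $\dot V$ of the bodies be given as well.

The evolution equations express $\dot\gamma$ and $\dot A$ through fields already determined on the slice. The fluid equations do the same for $\dot n$, $\dot\sigma$ and $\dot v$, since by (2.4) a spacelike slice is not characteristic. The time derivative of (3.3) is then an equation for $\dot N$, with a known source and the invertible operator $-\Delta+U$. Lastly, $\dot\beta=\partial_t(Nv)-\dot V$.

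We conclude that *among moderate closed universes, the data (3.5) and the accelerations of the matter on one slice determine uniquely the acceleration and rotation of every local inertial frame on that slice.*

## V. SOLUTIONS, DRAGGING AND WEIGHTED AVERAGES

### A. Existence and continuation

Fix $K$ and $\dot K$, any smooth $[\gamma]$ and $\sigma$, and any smooth positive $dm$. Take $(u,V)$ in the Hölder space $C^{1,\nu}\times C^{2,\nu}$, with $0<\nu<1$. Let $\mathcal O$ be the set of pairs admitting a $C^{2,\nu}$ solution for which (4.1)–(4.3) hold strictly.

We show that *$\mathcal O$ contains every conformally rigid motion, $u+LV=0$. It is open, and the solution depends smoothly on the data in it. Every boundary point of $\mathcal O$ has a moderate solution attaining equality somewhere in one of (4.1)–(4.3).*

**1. Rigid motions.** Set $\beta=-V$, so that $A=0$ and $v=0$. Write $\gamma=\psi^4\hat\gamma$ and $dm=\hat n\,d\hat\Omega$. Equation (3.1) becomes

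$$-8\hat\Delta\psi+\hat R\psi=\psi^5\big[2\kappa\rho(\hat n\psi^{-6},\sigma)-\lambda\big]. \tag{5.1}$$

For $\psi\le1$ we have $\rho\ge\text{const}\cdot\psi^{-6}$, so a small constant is a subsolution. As $\psi\to\infty$ we have $\rho\to0$, so a large constant is a supersolution. The method of sub- and supersolutions [6] gives a metric $\gamma_0$. Equation (3.3) then gives $N>0$, and (4.1) is strict by (3.4).

**2. Openness.** The linearization of (3.1)–(3.3) in $(\theta,N,\beta)$ is elliptic. Its principal part is diagonal, with entries proportional to $\Delta$, $\Delta$ and $\operatorname{div}L$. It is therefore Fredholm of index zero from $C^{2,\nu}$ to $C^{0,\nu}$, and we need only show that its kernel is trivial.

Let configuration 2 be solution 1 plus $\epsilon$ times a kernel element. It satisfies the field equations up to $O(\epsilon^2)$, and for small $\epsilon$ it satisfies (4.1)–(4.3) and (4.6).

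In the derivation of (4.12), its errors in (3.1), (3.2) and (3.3) are multiplied by $c(N_1e^{2\theta}-N_2e^{3\theta})$, $b$ and $s$, respectively. Each of these is $O(\epsilon)$. Thus the left side of (4.12), a sum of nonnegative terms, is $O(\epsilon^3)$.

Since $P=8\theta^2+O(\theta^3)$ and (4.1) is strict, $\delta\theta=0$. The square in (4.11) gives $\delta A=0$, and (4.13) gives $\delta v=0$. Then $\delta U=0$, $\delta N=0$ and $\delta\beta=\delta(Nv)=0$. The implicit function theorem applies.

**3. The boundary.** Consider a convergent sequence in $\mathcal O$. By Section IV B, all its metrics lie between $\gamma_0/3$ and $3\gamma_0$. Hence $n$ is bounded above and away from zero, and $|A|$ and $U$ are bounded. Equation (3.4) bounds $N$ on both sides, and $\beta=Nv-V$ is bounded.

The $L^q$ elliptic estimates for (3.1) and (3.3) now bound $\psi$ and $N$ in $W^{2,q}$ for every finite $q$. Those for (3.2) then do the same for $\beta$. Schauder estimates give bounds in $C^{2,\nu}$.

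A subsequence converges in $C^2$ to a moderate solution of class $C^{2,\nu}$. At a boundary point of the open set $\mathcal O$, its inequalities cannot all be strict. This proves the statement.

The moderate class contains waves of finite amplitude over every such $\gamma_0$. Let $A_0$ be any smooth transverse-traceless tensor of $\gamma_0$ with $|A_0|^2\le\lambda/8$. Put $\gamma=\psi^4\gamma_0$, $A^i{}_j=\psi^{-6}A_0{}^i{}_j$ and $v=0$. Then $\psi=1$ is a subsolution of (3.1) and a large constant is a supersolution, so there is a solution obeying (4.4). Its lapse follows from (3.3), and its data are $V=-\beta$ and $u=L\beta-2NA$ for any chosen $\beta$.

### B. Two universes with the same data

We now show that *the constant 3 in (4.1) cannot be replaced by any larger number, even for dust on $S^3$.*

On $S^3=SU(2)$, let $\hat\gamma$ be the metric with a left-invariant orthonormal frame obeying

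$$[e_2,e_3]=e_1,\qquad[e_3,e_1]=e_2,\qquad[e_1,e_2]=6e_3.$$

Milnor's formula [18] gives $\hat R=-6$. Each $Le_k$ is off-diagonal, and the only nonzero components of $Le_1$ are $(Le_1)_{23}=(Le_1)_{32}=-5$.

An invariant symmetric trace-free tensor $B$ satisfies $(\operatorname{div}B)(e_k)=-\frac12B\cdot Le_k$. Thus constant diagonal tensors are divergence-free, and $\operatorname{div}Le_1=-25e_1$.

Take dust with $\rho=n$, $dm=m\,d\hat\Omega$ and velocity $Ve_1$, where $m$ and $V$ are constants. Take $u$ constant and diagonal, with

$$|u|^2=2\dot K^2(1-\delta^2)/\lambda,\qquad0<\delta<1/7.$$

We seek solutions with $\gamma=a^2\hat\gamma$, shift $\beta e_1$, and constant $a$, $N$, $\beta$. For them

$$|v|=\frac{a|V+\beta|}N,\qquad E=\frac{mW}{a^3},\qquad|A|^2=\frac{|u|^2+50\beta^2}{4N^2}.$$

Equations (3.1)–(3.3) reduce to

$$\begin{gathered}6/a^2=\lambda-|A|^2-2\kappa E,\qquad25a\beta+2\kappa mW(V+\beta)=0,\\N\big[|A|^2+\tfrac12\lambda+\tfrac12\kappa E(1+|v|^2)\big]=\dot K.\end{gathered} \tag{5.2}$$

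At $m=0$ there are two roots, both with $\beta=0$:

$$N_\pm=\frac{(1\pm\delta)\dot K}\lambda,\qquad|A_\pm|^2=\frac\lambda2\,\frac{1\mp\delta}{1\pm\delta},\qquad a_\pm^2=\frac{12}\lambda\,\frac{1\pm\delta}{1\pm3\delta}. \tag{5.3}$$

Both satisfy (4.2) strictly because $\delta<1/7$, and (4.3) strictly if $V\neq0$ is small. Moreover,

$$N_\pm(4|A_\pm|^2+\lambda)=(3\mp\delta)\dot K. \tag{5.4}$$

At these roots the Jacobian of (5.2) is triangular, with diagonal entries $-12/a^3$, $25a$ and $\lambda/2-|A|^2\ne0$. Both roots therefore persist for small $m>0$. One solution is moderate, and the other exceeds the constant in (4.1) by only $\delta+O(m)$. Since $\delta$ is arbitrarily small, the claim follows.

The two universes have different inertial frames. Take $\dot V=0$. Symmetry under a half-turn about $e_1$ makes $\alpha$ parallel to $e_1$, and (2.2) gives an angular velocity of magnitude

$$|\omega_\pm|=\frac{|\beta|}{2F}=\frac{\kappa m|V|\,W_\pm}{25\,a_\pm N_\pm}+O(m^2). \tag{5.5}$$

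Now $(a_\pm N_\pm)^2$ is proportional to $(1\pm\delta)^3/(1\pm3\delta)$, and

$$(1+\delta)^3(1-3\delta)-(1-\delta)^3(1+3\delta)=-16\delta^3\ne0.$$

As $W_\pm\to1$ for $V\to0$, the two rotations differ when $V$ and $m$ are small. *Without a restriction such as (4.1), the velocity theorem of BKL is false in the exact theory.*

### C. Weighted averages

In this subsection the solution need not be moderate; we assume only that it contains some matter. Put $\mu=\kappa(\rho+p)W^2/N$. Equation (3.2) takes the form

$$\mathcal L\beta=-\mu V-\operatorname{div}\frac u{2N},\qquad\mathcal LB\equiv-\operatorname{div}\frac{LB}{2N}+\mu B. \tag{5.6}$$

The operator $\mathcal L$ is elliptic and self-adjoint, with quadratic form

$$\int\Big(\frac{|LB|^2}{4N}+\mu|B|^2\Big)d\Omega.$$

The form vanishes only for $B=0$, so $\mathcal L$ is invertible. Hence

$$\beta=-\mathcal AV-\mathcal L^{-1}\operatorname{div}\frac u{2N},\qquad\mathcal AV\equiv\mathcal L^{-1}(\mu V). \tag{5.7}$$

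The second term is due to the changing conformal geometry. It vanishes in the gauge $\operatorname{div}(u/N)=0$, which agrees to first order with the minimal-distortion condition used by BKL.

With respect to the norm $\|B\|^2=\int\mu|B|^2d\Omega$, the operator $\mathcal A$ is self-adjoint and $0\le\mathcal A\le1$. It leaves every conformal Killing vector unchanged. In this sense it is an average with total weight one.

Equation (5.6) can also be written $\mathcal L(\beta+V)=-\operatorname{div}[(u+LV)/2N]$. Therefore *if $u+LV=0$, every solution has $\beta=-V$ and $A=0$: the dragging is perfect.* Such a solution is automatically moderate, so for these data uniqueness holds with no restriction.

To estimate the range of the average we use Agmon's method [19]. Measure distances with the line element

$$d\ell_*=\sqrt{\tfrac32\kappa(\rho+p)}\;W\,d\ell, \tag{5.8}$$

where $d\ell$ is proper length. Let $V$ be supported in a region $X$, and let a region $Y$ lie at distance $d$ from it. For $0<k<1$ put $f=\exp[k\operatorname{dist}_*(\cdot,X)]$ and $B=\mathcal AV$. Then $|\nabla f|^2\le\frac32k^2N\mu f^2$.

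The tensor $C=L(fB)-fLB$ satisfies

$$|C|^2=2|B|^2|\nabla f|^2+\tfrac23(B\cdot\nabla f)^2\le4k^2N\mu f^2|B|^2,$$

and $L(f^2B)\cdot LB=|L(fB)|^2-|C|^2$. Pairing $\mathcal LB=\mu V$ with $f^2B$, and using $f=1$ on $X$, gives $(1-k^2)\|fB\|^2\le\|V\|\,\|fB\|$. Thus

$$\|\mathcal AV\|_Y\le\frac{e^{-kd}}{1-k^2}\,\|V\|. \tag{5.9}$$

*The contribution of distant velocities is exponentially screened by the intervening matter, however it is distributed.* For flat FRW values the rate (5.8) is $(-3\dot H)^{1/2}$, which is the decay rate in Eq. (5.54) of BKL. Equations (5.7) and (5.9) are exact counterparts of the linear averages in [2,3]. The weights now depend on the solution itself.

## VI. CONCLUDING REMARKS

The instantaneous determination of inertial frames by velocities survives the passage from linear perturbations to the full Einstein equations. It needs neither a nearby FRW model nor a small density contrast. It does need a bound on the shear of the slices, and the constant in (4.1) is the best possible.

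The result has limits. The inequalities (4.1)–(4.3) are conditions on the solution, and we have not computed the size of $\mathcal O$ in terms of $u$ and $V$. The constants in (4.2) and (4.3) are not claimed to be optimal. Because the shear is bounded pointwise, the immediate surroundings of moving compact stars and black holes are generally excluded. The gradient terms in (4.11) were only used through their sign, and they may allow such regions to be admitted under an integral bound.

## APPENDIX: AN INEQUALITY FOR THE FLUID

We prove that $M_{12}\ge0$ when $|v_1|\le1/4$ and (4.6) holds. We may assume $n_1>0$.

### 1. Two consequences of the equation of state

Fix $D=nW$ and $\sigma$. Put $|v|=\tanh r$ and $h=(\rho+p)/n$. Then

$$n=D/\cosh r,\qquad|j|=Dh\sinh r,\qquad E=Dh\cosh r-p.$$

We have $dp=n\,dh$, and (2.4) gives $0\le d\ln h/d\ln n\le1$. It follows that $\chi=Dh\cosh r$ is nondecreasing in $r$, that $|j|$ is increasing, and that $dE=\tanh r\,d|j|$.

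For any vector $\xi$ with $|\xi|<1$, the function $E-|\xi||j|$ therefore has its minimum at $\tanh r=|\xi|$, where it equals $\rho$. Thus

$$E-\xi\cdot j\ge\rho\big(D\sqrt{1-|\xi|^2}\big). \tag{A1}$$

Next, $\partial_n(\rho/n)=p/n^2$ and $p/n$ is nondecreasing. Integration gives, for every $y>0$,

$$\rho(yn)\ge y(\rho+p\ln y)=y(\rho+p)-p+p\,\Phi(y),\qquad\Phi(y)=y\ln y-y+1, \tag{A2}$$

with $\rho$ and $p$ on the right evaluated at $n$.

### 2. Reduction to two scalar inequalities

Put $z=e^\theta$ and $w=|v_1|^2$. Apply (A1) to solution 2 with $\xi=z^2v_1/c$. This is allowed because $z^2/c=z(1+\tanh\theta)\le3\sqrt3/2$, so that $|\xi|<1$. The density on the right of (A1) is $yn_1$, where

$$y=z^{-3}\sqrt{\frac{1-|\xi|^2}{1-w}}.$$

Using (A2) and (2.6) in (4.9), we obtain

$$M_{12}\ge(\rho_1+p_1)W_1^2\,G+p_1\big[cz^2\Phi(y)-Q\big], \tag{A3}$$

$$G=\sqrt{(1-w)(c^2z^{-2}-z^2w)}-\big[z^{-1}-(1+s)w\big].$$

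### 3. The enthalpy term

Use $z=c+s$ and $z^2+z^{-2}=2+4s^2$. The radicand in $G$, minus the square of the bracket, equals

$$\frac{s^2}{z^2}-w\Big[4s^2+\frac{s^2}{z^2}+\frac{2(c-1)}z\Big]+w^2(c-1)(z+1+s).$$

The last term is nonnegative, and $2(c-1)\le s^2$. The whole expression is therefore at least

$$s^2z^{-2}\big[1-w(4z^2+z+1)\big].$$

Since $4z^2+z+1\le13+\sqrt3<16$ and $w\le1/16$, we find $G\ge0$.

### 4. The pressure term

The quantity $z^2/c-1$ has the sign of $\theta$. Hence $y\le z^{-3}\le1$ for $\theta\ge0$, and $y\ge z^{-3}\ge1$ for $\theta\le0$. In both cases $\Phi(y)\ge\Phi(z^{-3})$. Jensen's inequality for the measure $2t\,dt$ gives

$$\Phi(e^{-3\theta})=9\theta^2\int_0^1te^{-3\theta t}dt\ge\tfrac92\theta^2e^{-2\theta},$$

so $cz^2\Phi(y)\ge\frac92c\,\theta^2$.

On the other hand, (4.6) gives $z\le3c/2$ and $s^2\le c^2\theta^2\le4\theta^2/3$. Thus $Q=2zs^2\le4c\,\theta^2$. Both terms in (A3) are nonnegative, and $M_{12}\ge0$.
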